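\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,cite}
\numberwithin{equation}{section}

\newcommand{\es}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\partial}
\newcommand{\intp}{\mathbin{\lrcorner}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}_{\mathrm{v}}}
\newcommand{\hv}{h_{\mathrm{v}}}
\newcommand{\dDh}{\mathrm{d}^{\vartriangle}_{\mathrm{h}}}
\newcommand{\ID}{\mathcal{I}^{\vartriangle}}
\newcommand{\ED}{\mathcal{E}^{\vartriangle}}
\newcommand{\delv}{\delta^{\vartriangle}_{\mathrm{v}}}
\newcommand{\diff}[1]{\mathrm{D}_{n^{#1}}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbm}{\mathbf{m}}
\newcommand{\mbn}{\mathbf{n}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\mbv}{\mathbf{v}}
\newcommand{\mbJ}{\mathbf{J}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\msF}{\mathscr{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
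\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Half-space truncation and exactness of the\\ difference variational bicomplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short, self-contained proof is given that the augmented difference variational bicomplex is exact. On forms that vanish with the dependent variables, each forward difference has a left inverse, which is obtained by setting these variables to zero on a half-space of the lattice and summing a finite telescoping series. This inverse commutes with the differences in all other directions. As a result, one identity deals with every row of the bicomplex, including the bottom row. Neither higher Euler operators nor an auxiliary complex is needed, and horizontal potentials are found by substitution and finite summation alone.
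\vspace{0.2cm}

\noindent Keywords: difference variational bicomplex; exactness; algebraic Poincar\'e lemma; interior Euler operator; conservation law
\vspace{0.2cm}

\noindent Mathematics Subject Classification: 39A12; 39A14; 58J10
\end{abstract}

\section{Introduction}

Much of the formal calculus of variations rests on the exactness of the variational bicomplex \cite{An1989}. Exactness identifies null Lagrangians with divergences, characterizes Euler--Lagrange expressions by the Helmholtz conditions, and supplies the potentials that appear in conservation laws.

For difference equations, exactness around the Euler--Lagrange operator is due to Kupershmidt \cite{Ku1985}, and exactness of the variational complex to Hydon \& Mansfield \cite{HyMa2004} (see also \cite{DKVW} for one independent variable). Zharinov \cite{Zh2010} showed that a related bicomplex, built from difference jets, is acyclic. The result that concerns us is the theorem of Peng \& Hydon \cite[Theorems A.1--A.3]{PeHy2023}, based on \cite{Pe2013}, that the columns, the augmented rows and the boundary of the difference variational bicomplex are exact. Its difficulty lies in the rows. In \cite{PeHy2023}, the upper rows are treated by a homotopy operator that is a weighted sum of higher Euler operators, while the bottom row is left to the earlier literature.

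A shorter route to the rows can be extracted from lattice gauge theory. Fujiwara, Suzuki \& Wu \cite{FuSuWu2000} proved an algebraic Poincar\'e lemma for local forms that vanish with the fields (see also Suzuki \cite{Su2000}, who includes anticommuting fields). They differentiate a closed form with respect to the field at each site and integrate along rays, obtaining an infinite family of localized forms on the lattice. L\"uscher's Poincar\'e lemma \cite{Lu1999} provides a potential for each of these. Its construction must be centred on the relevant site, with control of supports, so that the potentials can be reassembled into a local form. Forms that do not involve the fields need a second Poincar\'e lemma, such as that in \cite{HyMa2004}.

This paper removes the passage to an auxiliary family of forms, and with it the differentiation, integration and control of supports. Instead, each forward difference is inverted directly on the bicomplex by a telescoping sum, and one identity replaces both lattice Poincar\'e lemmas. The device of freezing variables on a half-line and telescoping is known in one dimension: it occurs in Hattori \& Takesue's construction of currents for cellular automata \cite{HaTa1991} and in Sinai's lemma in symbolic dynamics \cite[Lemma 1.6]{Bo1975}. (For related expansions about a base state, see \cite{BaKaSa2020}.) Treating one direction at a time is also standard, and is used in \cite{Lu1999}. Our point is that truncation to a half-space respects the shifts parallel to its boundary, so these two ideas combine to prove the theorem in every dimension and degree.

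Section \ref{sec:dvb} sets out the definitions. Section \ref{sec:trunc} contains the main argument. In Section \ref{sec:exact}, the three exactness theorems are deduced by means of the classical radial homotopy and summation by parts, which are used as in \cite{An1989,PeHy2023}. No result from the works cited above is assumed.

\section{The difference variational bicomplex}\label{sec:dvb}

We use the notation of \cite{PeHy2023}, but write all sums explicitly. Fix $p,q\geq1$. The space $\mathbb{Z}^p\times P(\mathbb{R}^q)$ has integer coordinates $\mbn=(n^1,\dots,n^p)$ and real coordinates $u^\alpha_\mbJ$, where $1\leq\alpha\leq q$ and $\mbJ=(j^1,\dots,j^p)\in\mathbb{Z}^p$. Here $u^\alpha_\mbJ$ represents the value at $\mbn+\mbJ$ of the dependent variable $u^\alpha=u^\alpha_{\mathbf{0}}$. The space $\Omega^{k,l}$ of $(k,l)$-forms consists of finite sums of terms
\begin{equation}\label{eq:term}
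f(\mbn,[\mbu])\,\Delta^{i_1}\wedge\cdots\wedge\Delta^{i_k}\wedge
\dv u^{\alpha_1}_{\mbJ_1}\wedge\cdots\wedge\dv u^{\alpha_l}_{\mbJ_l},
\end{equation}
in which the one-forms $\Delta^1,\dots,\Delta^p$ and $\dv u^\alpha_\mbJ$ all anticommute. Each coefficient depends arbitrarily on $\mbn$ and smoothly on a finite set $[\mbu]$ of the variables $u^\alpha_\mbJ$.\footnote{As usual, the set $[\mbu]$ does not vary with $\mbn$. If it could vary freely, exactness would fail: for $p=q=1$, the function that equals $u_{-n}$ over each $n$ is shift-invariant but not constant.} Locally defined coefficients are covered by Remark \ref{rem:local}. We set $\Omega^{-1,l}=\Omega^{k,-1}=0$.

The shift $\es_\mbK$ makes the replacements
\[
\mbn\mapsto\mbn+\mbK,\qquad u^\alpha_\mbJ\mapsto u^\alpha_{\mbJ+\mbK},\qquad
\dv u^\alpha_\mbJ\mapsto\dv u^\alpha_{\mbJ+\mbK},\qquad \Delta^i\mapsto\Delta^i.
\]
Let $\es_i$ be the unit forward shift in $n^i$, and let $\diff{i}=\es_i-\id$. The horizontal and vertical operators are
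\begin{equation}
\dDh\sigma=\sum_i\Delta^i\wedge\diff{i}\sigma,\qquad
\dv\sigma=\sum_{\alpha,\mbJ}\dv u^\alpha_\mbJ\wedge\frac{\p\sigma}{\p u^\alpha_\mbJ}\,,
\end{equation}
where the partial derivatives act on coefficients. Both operators square to zero, and they anticommute because $\dv$ commutes with shifts. For $l\geq1$, the interior Euler operator on $\Omega^{p,l}$ and its image are
\begin{equation}\label{eq:I}
\ID\sigma=\frac1l\sum_{\alpha,\mbJ}\dv u^\alpha\wedge
\es_{-\mbJ}\left(\frac{\p}{\p u^\alpha_\mbJ}\intp\sigma\right),\qquad
\msF^l=\ID(\Omega^{p,l}).
\end{equation}
The composition $\ID\dv$ is denoted by $\ED$ on $\Omega^{p,0}$, where it is the Euler--Lagrange operator, and by $\delv$ on $\msF^l$.

Given a form $\sigma$, let $\sigma^0$ be the result of setting every $u^\alpha_\mbJ$ and $\dv u^\alpha_\mbJ$ to zero. We call $\sigma$ \textit{pure} if $\sigma=\sigma^0$ and \textit{reduced} if $\sigma^0=0$. Thus pure forms are difference forms whose coefficients depend only on $\mbn$, whereas every $(k,l)$-form with $l\geq1$ is reduced. The splitting
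\begin{equation}\label{eq:split}
\sigma=\sigma^0+(\sigma-\sigma^0)
\end{equation}
into pure and reduced parts commutes with all shifts and with $\dDh$.

\section{Horizontal potentials via truncation}\label{sec:trunc}

Each forward difference has a left inverse on reduced forms and a right inverse on pure forms.

\begin{lem}\label{lem:inv}
For each $i$, there are linear operators $A_i$ on the reduced forms and $B_i$ on the pure forms such that
\begin{equation}
A_i\diff{i}=\id,\qquad \diff{i}B_i=\id.
\end{equation}
Both preserve the degrees $(k,l)$, commute with $\Delta^r\wedge$ for every $r$, and commute with $\diff{r}$ for every $r\neq i$.
\end{lem}

\begin{proof}
Let $\pi_i$ be the \textit{truncation} that sets $u^\alpha_\mbJ$ and $\dv u^\alpha_\mbJ$ to zero whenever $j^i<0$. A reduced form $\sigma$ involves only finitely many $\mbJ$, so for all sufficiently large $N$,
\begin{equation}\label{eq:far}
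\pi_i\es_i^{-N}\sigma=(\es_i^{-N}\sigma)^0=0,\qquad(\id-\pi_i)\es_i^N\sigma=0.
\end{equation}
Therefore
\begin{equation}\label{eq:A}
A_i\sigma:=\sum_{m<0}\pi_i\es_i^m\sigma-\sum_{m\geq0}(\id-\pi_i)\es_i^m\sigma
\end{equation}
is a finite sum of reduced forms. When $\sigma$ is replaced by $\diff{i}\sigma$, both sums telescope; for large $N$, \eqref{eq:far} gives
\[
A_i\diff{i}\sigma=\pi_i(\sigma-\es_i^{-N}\sigma)-(\id-\pi_i)(\es_i^N\sigma-\sigma)
=\pi_i\sigma+(\id-\pi_i)\sigma=\sigma.
\]
For a pure form $\sigma$, take the ordinary indefinite sum
\[
B_i\sigma:=\sum_{0\leq m<n^i}\sigma\big|_{n^i=m}-\sum_{n^i\leq m<0}\sigma\big|_{n^i=m}\,,
\]
which satisfies $\diff{i}B_i\sigma=\sigma$. Neither operator affects the degrees or the factors $\Delta^r$. If $r\neq i$, the shift $\es_r$ changes neither $j^i$ nor $n^i$, so it commutes with $\pi_i$, $A_i$ and $B_i$.
\end{proof}

\begin{prop}\label{prop:main}
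Let $\sigma\in\Omega^{k,l}$ satisfy $\dDh\sigma=0$. If $\sigma$ is reduced and $k<p$, or if $\sigma$ is pure and $k>0$, then $\sigma\in\dDh\Omega^{k-1,l}$.
\end{prop}

\begin{proof}
Fix $i$ and write $\sigma=\xi+\Delta^i\wedge\zeta$, where neither $\xi$ nor $\zeta$ contains $\Delta^i$. The terms of $\dDh\sigma=0$ that contain $\Delta^i$ give $\sum_{r\neq i}\Delta^r\wedge\diff{r}\zeta=\diff{i}\xi$. Let $G=A_i$ if $\sigma$ is reduced and $G=B_i$ if $\sigma$ is pure. By the commutation properties in Lemma \ref{lem:inv},
\[
\dDh(G\zeta)=G\diff{i}\xi+\Delta^i\wedge\diff{i}G\zeta,
\]
and hence
\begin{equation}\label{eq:key}
\sigma-\dDh(G\zeta)=(\id-G\diff{i})\xi+\Delta^i\wedge(\id-\diff{i}G)\zeta.
\end{equation}
Replace $\sigma$ by \eqref{eq:key} for $i=1,\dots,p$ in turn. Each step subtracts a horizontally exact form and leaves a horizontally closed form of the same kind (reduced or pure). No step creates a product of the $\Delta^r$ that was not already present.

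In the reduced case, $G\diff{i}=\id$, so step $i$ removes all terms that lack $\Delta^i$. After $p$ steps, every term contains $\Delta^1\wedge\cdots\wedge\Delta^p$; if $k<p$, nothing remains. In the pure case, $\diff{i}G=\id$, so step $i$ removes all terms that contain $\Delta^i$. If $k>0$, again nothing remains after $p$ steps.
\end{proof}

\section{Exactness of the augmented bicomplex}\label{sec:exact}

We now consider the columns, the augmented rows and the boundary, in that order. For the columns, the usual proof of the Poincar\'e lemma applies.

\begin{thm}\label{thm:vert}
If $0\leq k\leq p$, the following column is exact:
\[
\Omega^{k,0}\xrightarrow{\ \dv\ }\Omega^{k,1}\xrightarrow{\ \dv\ }\Omega^{k,2}\xrightarrow{\ \dv\ }\cdots.
\]
\end{thm}

\begin{proof}
Let $\mu_\lambda$ be the map that multiplies every $u^\alpha_\mbJ$ by $\lambda$, let $\mbv=\sum_{\alpha,\mbJ}u^\alpha_\mbJ\,\p/\p u^\alpha_\mbJ$, and define $\hv:\Omega^{k,l}\to\Omega^{k,l-1}$ by
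\[
\hv\sigma=\int_0^1\lambda^{-1}\mu_\lambda^*(\mbv\intp\sigma)\,\upd\lambda.
\]
Every term of $\mbv\intp\sigma$ has a factor $u^\alpha_\mbJ$, so the integrand is smooth at $\lambda=0$. For each fixed $\mbn$, Cartan's formula gives
$\lambda\,\p_\lambda(\mu_\lambda^*\sigma)=\mu_\lambda^*\{\dv(\mbv\intp\sigma)+\mbv\intp\dv\sigma\}$.
Dividing by $\lambda$ and integrating, we obtain
\begin{equation}\label{eq:hv}
\sigma-\sigma^0=\dv\hv\sigma+\hv\dv\sigma.
\end{equation}
If $l\geq1$ and $\dv\sigma=0$, this amounts to $\sigma=\dv\hv\sigma$.
\end{proof}

For $\sigma,\tau\in\Omega^{p,l}$, write $\sigma\sim\tau$ if $\sigma-\tau\in\dDh\Omega^{p-1,l}$. Note that
\begin{equation}\label{eq:div}
\dDh\Omega^{p-1,l}=\sum_i\diff{i}\Omega^{p,l},
\end{equation}
because $\dDh\eta=\sum_i\diff{i}(\Delta^i\wedge\eta)$ and the $p$ forms $\Delta^i\wedge\eta\in\Omega^{p,l}$ can be prescribed independently. In particular, $\es_i\sigma\sim\sigma$ for all $\sigma$ and $i$, and so $\es_\mbJ\sigma\sim\sigma$ for all $\mbJ\in\mathbb{Z}^p$.

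\begin{thm}\label{thm:hor}
If $l\geq1$, the following augmented row is exact:
\[
0\to\Omega^{0,l}\xrightarrow{\ \dDh\ }\Omega^{1,l}\xrightarrow{\ \dDh\ }\cdots
\xrightarrow{\ \dDh\ }\Omega^{p,l}\xrightarrow{\ \ID\ }\msF^l\to0.
\]
\end{thm}

\begin{proof}
All forms in this row are reduced, so Proposition \ref{prop:main} gives exactness at $\Omega^{k,l}$ for $0\leq k<p$. Exactness at $\msF^l$ holds by definition. For $\Omega^{p,l}$, consider the operator
\[
M_\mbJ\sigma=\sum_\alpha\dv u^\alpha_\mbJ\wedge\left(\frac{\p}{\p u^\alpha_\mbJ}\intp\sigma\right),
\]
which multiplies the term \eqref{eq:term} by the number of $\mbJ_1,\dots,\mbJ_l$ that equal $\mbJ$. Thus $\sum_\mbJ M_\mbJ\sigma=l\sigma$, and \eqref{eq:I} can be written in two ways:
\[
\ID\sigma=\frac1l\sum_\mbJ\es_{-\mbJ}M_\mbJ\sigma=\frac1l\sum_\mbJ M_{\mathbf{0}}\es_{-\mbJ}\sigma.
\]
The first sum shows that $\ID\sigma\sim\sigma$. The second is unchanged when $\sigma$ is shifted, so $\ID$ annihilates \eqref{eq:div}. Consequently, $\ID\sigma=0$ if and only if $\sigma\sim0$.
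\end{proof}

\begin{thm}\label{thm:edge}
The following boundary sequence is exact:
\[
0\to\mathbb{R}\to\Omega^{0,0}\xrightarrow{\ \dDh\ }\cdots\xrightarrow{\ \dDh\ }\Omega^{p,0}
\xrightarrow{\ \ED\ }\msF^1\xrightarrow{\ \delv\ }\msF^2\xrightarrow{\ \delv\ }\cdots.
\]
\end{thm}

\begin{proof}
Let $\sigma\in\Omega^{k,0}$ be horizontally closed, with $k<p$. Then so are both parts of \eqref{eq:split}. If $k>0$, Proposition \ref{prop:main} shows that both are exact. If $k=0$, it shows that the reduced part is zero; hence $\sigma$ is a shift-invariant function of $\mbn$ alone, that is, a constant.

For the rest of the sequence, recall that $\ID\sigma\sim\sigma$ and that $\ID\sigma=0$ if and only if $\sigma\sim0$; in particular, $(\ID)^2=\ID$. Each of $\dv$ and $\hv$ commutes with shifts and anticommutes with every $\Delta^i\wedge$, so each anticommutes with $\dDh$ and respects $\sim$. Therefore $\ID\dv\dDh=0$ and $\ID\dv\ID=\ID\dv$, which show (as $\dv^2=0$) that the sequence is a complex.

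Now suppose that $\sigma\in\Omega^{p,l}$, $l\geq0$, satisfies $\ID\dv\sigma=0$. Then $\dv\sigma\sim0$, so $\hv\dv\sigma\sim0$. Moreover, $\sigma^0\sim0$ by Proposition \ref{prop:main}. From \eqref{eq:hv},
\[
\sigma\sim\dv\hv\sigma.
\]
If $l=0$, then $\hv\sigma=0$ and so $\sigma\sim0$, as required. If $l\geq1$ and $\sigma\in\msF^l$, applying $\ID$ gives $\sigma=\ID\dv\hv\sigma$. This equals $\ED(\hv\sigma)$ when $l=1$ and $\delv(\ID\hv\sigma)$ when $l\geq2$.
\end{proof}

\begin{rem}\label{rem:local}
The same proofs give local exactness near any function $\mbu=\mbc(\mbn)$. For each $\mbm\in\mathbb{Z}^p$, let $U_\mbm\subset\mathbb{R}^q$ be open and star-shaped about $\mbc(\mbm)$, and suppose that the coefficients are defined only where each $\mbu_\mbJ\in U_{\mbn+\mbJ}$. The change of variables $\mbu_\mbJ\mapsto\mbu_\mbJ-\mbc(\mbn+\mbJ)$ commutes with all operators in the bicomplex, so we may take $\mbc=\mathbf{0}$. Shifts, truncations and the maps $\mu_\lambda$, $0\leq\lambda\leq1$, then preserve the domain, and the three theorems follow as before. Every form that is smooth near the prolonged graph of $\mbc$ is defined on such a domain, because the value of $\mbu$ at $\mbm$ enters the form for only finitely many $\mbn$.
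\end{rem}

\begin{rem}
When $l\geq1$, one can use a truncation that sets $\dv u^\alpha_\mbJ$ to zero for $j^i<0$ but leaves the coefficients alone. Still $\pi_i\es_i^{-N}\sigma$ and $(\id-\pi_i)\es_i^N\sigma$ vanish for large $N$, and $\pi_i$ commutes with $\es_r$ for $r\neq i$. So Theorem \ref{thm:hor} holds for any shift-invariant real vector space of coefficients, such as the rational functions.
\end{rem}

\section{Concluding remarks}

Beyond the radial homotopy and summation by parts, exactness of the bicomplex depends on just two formulae, the telescoping sum \eqref{eq:A} and the identity \eqref{eq:key}. The first of these uses a feature that the differential bicomplex lacks: the variables on which a form depends can be moved wholly into, or wholly out of, a half-space.

The same formulae invert the divergence. When $k=p$, step $i$ in the proof of Proposition \ref{prop:main} applies $\id-\diff{i}A_i$ to a reduced form. This operator annihilates the image of $\diff{i}$ and commutes with the other differences, so the $p$ steps together annihilate every reduced divergence $C$. Hence
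\begin{equation}\label{eq:flux}
C=\sum_i\diff{i}F^i,\qquad\text{where}\quad F^i=A_i\Big(C-\sum_{r<i}\diff{r}F^r\Big).
\end{equation}
For instance, let $p=q=2$ and $s=(-1)^{n^1+n^2}$. Contracting the Euler--Lagrange expressions in \cite[Example 6.1]{PeHy2023} with the characteristic $(su,sv)$ gives
\[
C=s\left\{u(u_{1,0}+u_{-1,0})+v(v_{1,0}+v_{-1,0})-2uv_{0,1}-2u_{0,-1}v\right\}.
\]
At each step of \eqref{eq:flux}, only the term $m=0$ in \eqref{eq:A} contributes, and one reads off
\[
F^1=-s(u_{-1,0}u+v_{-1,0}v),\qquad F^2=2su_{0,-1}v.
\]
These are the components of the conservation law that Peng \& Hydon derived from a multimomentum map.

\end{document}
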